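# Capacity of the range of random walk in $\mathbb Z^3$: Integral tests and second-order laws of the iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembo and Okada found the $\limsup$ and $\liminf$ laws of the iterated logarithm (LIL) for the capacity $R_n$ of the range of a simple random walk on $\mathbb Z^3$. We determine the upper and lower classes of $R_n$ by a necessary and sufficient integral test, written in terms of the limit law of $R_n/\sqrt n$. We also obtain a second-order form of each LIL. For the $\liminf$, the correction has exact relative order $(\log\log n)^{-1/3}$. It comes from a surface-order term in the small ball probability for the capacity of the Brownian path.

## 1. Introduction and main results

Let $(S_m)$ be the simple random walk (SRW) on $\mathbb Z^3$, with Green's function $G$. For finite $A\subset\mathbb Z^3$ put
$$\mathrm{Cap}(A):=\sum_{x\in A}P^x(S_m\notin A\ \text{ for all } m\ge1),$$
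and let $R_n:=\mathrm{Cap}(\mathcal R_n)$, where $\mathcal R_n:=\{S_1,\dots,S_n\}$. For compact $K\subset\mathbb R^3$ put
$$\frac1{\mathrm{cap}(K)}:=\inf\{I(\mu):\mu\text{ a probability measure on }K\},\qquad I(\mu):=\iint\frac{\mu(dx)\mu(dy)}{|x-y|},$$
so that a ball of radius $r$ has capacity $r$. For a standard Brownian motion $B$ in $\mathbb R^3$, set
$$Z_t:=\mathrm{cap}(B[0,t]),\qquad Z:=Z_1,\qquad \alpha:=\frac{2\pi}{3\sqrt3}.$$
Chang [6] proved that $R_n/\sqrt n$ converges in law to $\alpha Z$. Writing $\log_k$ for the $k$-fold logarithm, Dembo and Okada [8, Thm. 1.1] proved that almost surely
$$\limsup_{n\to\infty}\frac{R_n}{h_3(n)}=\liminf_{n\to\infty}\frac{R_n}{\hat h_3(n)}=1,\tag{1.1}$$
where
$$h_3(n):=\frac{\sqrt6\,\pi}{9}\,\frac{\sqrt{n\log_2n}}{\log_3n},\qquad \hat h_3(n):=\frac{\sqrt6\,\pi^2}{9}\sqrt{\frac n{\log_2n}}.$$
Adhikari and Okada [2] extended (1.1) to functional laws of Strassen type, and studied the $\limsup$ under a constraint on the diameter. Like (1.1), their results locate the envelopes up to a factor $1+o(1)$. An exponential moment of $1/Z$ is obtained in [4]. For deviations of the capacity in dimensions $d\ge4$, see [1, 3, 5].

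Our main result decides, for every monotone boundary, whether $R_n/\sqrt n$ crosses it infinitely often.

**Theorem 1.1.** *Let $\phi:[1,\infty)\to(0,\infty)$, and suppose one of the following.*

*(a) $\phi$ is non-decreasing, $\ \mathcal E_n:=\{R_n>\alpha\sqrt n\,\phi(n)\}$ and $p_n:=P(Z>\phi(n))$.*

*(b) $\phi$ is non-increasing, $\ \mathcal E_n:=\{R_n\le\alpha\sqrt n\,\phi(n)\}$ and $p_n:=P(Z\le\phi(n))$.*

*Then $P(\mathcal E_n\text{ i.o.})$ is $0$ or $1$ according as the series*
$$\sum_{n\ge1}\frac{p_n}{n}\log\frac e{p_n}\tag{1.2}$$
*converges or diverges.*

For example, if $p_n\asymp(\log n)^{-1}(\log_2n)^{-2}(\log_3n)^{-a}$, then $\mathcal E_n$ occurs infinitely often if and only if $a\le1$. The classical tests of Kolmogorov–Erdős [10] and Chung [7] take the form (1.2) when written through the relevant tail probabilities. Talagrand [18] gave a test of this kind, involving a distribution function with no closed form, for fractional Brownian motion.

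Combining Theorem 1.1 with tail estimates for $Z$ gives the following refinement of (1.1).

**Theorem 1.2.** *There are non-random $c_+\in\mathbb R$ and $c_-\in(0,\infty)$ such that almost surely*
$$\limsup_{n\to\infty}\,(\log_3n)\Big(\frac{R_n}{h_3(n)}-1\Big)=c_+,\qquad \liminf_{n\to\infty}\,(\log_2n)^{1/3}\Big(\frac{R_n}{\hat h_3(n)}-1\Big)=-c_-.$$

**Corollary 1.3.** *Theorems 1.1 and 1.2 hold with $\alpha Z_n$ in place of $R_n$, also when $n\to\infty$ through the reals.*

The tail estimates concern
$$H(x):=P(Z>x),\qquad F(t):=P(Z_t\le1)=P(Z\le t^{-1/2}).$$

**Theorem 1.4.** *There are $b,c,C\in(0,\infty)$ such that for all large $v$ and $t$,*
$$H\Big(\frac v{4\log v-b}\Big)\le e^{-v^2/2}\le H\Big(\frac v{4\log v+b}\Big),\tag{1.3}$$
$$c\,t^{2/3}\le\log F(t)+\frac{\pi^2}2t\le C\,t^{2/3}.\tag{1.4}$$

Equivalently, (1.3) says that $\log H(x)=-8x^2(\log x+\log_2x+O(1))^2$. We will see that
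$$c_-=(2\pi^4)^{-1/3}\kappa,\qquad \kappa:=\limsup_{t\to\infty}t^{-2/3}\Big(\log F(t)+\frac{\pi^2}2t\Big).\tag{1.5}$$

An integral test is sensitive to unbounded factors in $H$ and $F$, however slowly they grow, so Theorem 1.4 is far from enough for it. The missing ingredient is the following local regularity.

**Proposition 1.5.** *Let $v=v(x):=4x\log x$. There is $c>0$ such that for all large $x$ and $t$,*
$$H(x(1+s))\le2e^{-csv^2}H(x)\qquad\text{for all } s\ge0,\tag{1.6}$$
$$H(x(1+cv^{-2}))\ge cH(x),\tag{1.7}$$
$$F(t+c)\ge cF(t).\tag{1.8}$$

We do not evaluate $c_\pm$, nor do we have a closed form for the law of $Z$. In particular, the following question remains.

**Open problem 1.6.** Is the $\limsup$ in (1.5) a limit?

The paper is organized as follows. Section 2 collects potential theory and a coupling of $R_n$ with $Z_n$. The coupling is a quantitative form of the one in [6], and uses a multi-scale hitting argument as in Lawler [13]. Theorem 1.4 is proved in Section 3. For (1.3) we refine the covering by a chain of balls from [8]. For (1.4) we use a coarse graining in the spirit of Sznitman's enlargement of obstacles [17]. The exponent $2/3$ arises because a path confined to the unit ball for time $t$ leaves gaps of size $t^{-1/3}$ along the sphere. In Section 4 we prove Proposition 1.5 by resampling one short piece of the path, a surgery reminiscent of Kesten's for self-avoiding walks [11]. Section 5 contains the correlation estimates and the proofs of Theorems 1.1 and 1.2. We do not use (1.1).

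Throughout, $c,C$ are positive finite constants which may change from line to line, $\mathbb B(z,r)$ is a closed ball, and $\sigma$ is the uniform law on the unit sphere.

## 2. Capacity, escape probabilities and coupling

We use the following standard facts (see [15, 16]). Capacity is monotone and strongly subadditive, it equals $\sup\{2\mu(K)-I(\mu)\}$ over measures $\mu$ on $K$, and $|K|\le\frac{4\pi}3\mathrm{cap}(K)^3$. Let $e_K$ be the equilibrium measure of $K$, and
$$u_K(x):=1-\int|x-y|^{-1}e_K(dy).$$
This is the probability that Brownian motion from $x$ avoids $K$ at all positive times. The function $u_K$ is subharmonic, and vanishes on $K$ outside a set charged by no measure of finite energy. Computing the mutual energy of $e_K$ and $e_D$ in two ways gives, for compact $K$ and $D$,
$$\mathrm{cap}(K)\ge\mathrm{cap}(D)-\int u_K\,de_D,\qquad\text{with equality if }K\subset D.\tag{2.1}$$
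In particular, $1-\mathrm{cap}(K)=\int u_K\,d\sigma$ when $K\subset\mathbb B(0,1)$.

**Lemma 2.1.** *For compact $K$, $z\in\mathbb R^3$ and $\rho,\theta>0$,*
$$\mathrm{cap}(K\cup\mathbb B(z,\rho))-\mathrm{cap}(K)\le2\rho\sup_{\mathbb B(z,2\rho)}u_K^2,\tag{2.2}$$
$$E^z[\mathrm{cap}(K\cup B[0,\theta])]-\mathrm{cap}(K)\ge c\sqrt\theta\,u_K(z)^2,\tag{2.3}$$
$$e_K(\mathbb B(z,2\rho))\ge c\,u_K(z)\,\mathrm{cap}(K\cap\mathbb B(z,\rho)).\tag{2.4}$$

*Proof.* Let $D=K\cup\mathbb B(z,\rho)$ and $m=\sup_{\mathbb B(z,2\rho)}u_K$. By (2.1), the left side of (2.2) is at most $m\,e_D(\mathbb B(z,\rho))$. The mean of $1-u_D$ over $\partial\mathbb B(z,r)$ is $\int(r\vee|y-z|)^{-1}e_D(dy)$. Comparing $r=\rho$ with $r=2\rho$ gives $e_D(\mathbb B(z,\rho))\le2\rho m$, and (2.2) follows.

For (2.3), let $\mu$ be the normalized occupation measure of $B$ on $[0,\theta]$. The trial measure $e_K+a\mu$, $a\ge0$, shows that the capacity increases by at least $2a\int u_K\,d\mu-a^2I(\mu)$. Here $E^z\int u_K\,d\mu\ge u_K(z)$ by subharmonicity, and $E^zI(\mu)=C/\sqrt\theta$. Optimize over non-random $a$.

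For (2.4), let $w$ be the Poisson integral of $u_K$ in $\mathbb B(z,2\rho)$. Then $w-u_K$ is the Green potential of $e_K$ in that ball. By Harnack's inequality, on $\mathbb B(z,\rho)$,
$$c\,u_K(z)\le w\le u_K+\int_{\mathbb B(z,2\rho)}|\cdot-y|^{-1}e_K(dy).$$
Integrate this against the equilibrium measure of $K\cap\mathbb B(z,\rho)$. ∎

An *$r$-leg* is a Brownian path run until it is at distance $r$ from its starting point. Given $r$, we cut $B$ into successive legs at times $0=T_0<T_1<\cdots$, and write
$$\gamma_i:=B[T_{i-1},T_i],\quad \tau_i:=T_i-T_{i-1},\quad \xi_i:=B_{T_i}-B_{T_{i-1}},\quad N_r:=\max\{i:T_i\le1\}.$$
Each $\tau_i/r^2$ has the law of the exit time $\tau$ of the unit ball. Recall that $E\tau=1/3$, that $Ee^{-y^2\tau/2}=y/\sinh y$, and that $\tau$ has a finite exponential moment. Any functional of a leg that is invariant under rotations about its starting point is independent of the displacement $\xi_i$.

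**Lemma 2.2.** *For any probability measure $\mu$ on $B[0,1]$ and $r,w>0$,*
$$I_w(\mu):=\iint e^{-|x-y|/w}\mu(dx)\mu(dy)\ge e^{-2r/w}\frac{2w}{rN_r+2w}.$$
*Moreover, $I(\mu)=\int_0^\infty I_w(\mu)w^{-2}dw$.*

*Proof.* Let $L=rN_r$. Define $\ell(x)\in[0,L]$ to be $r$ times the number of legs completed by the first visit to $x$. Then $|x-y|\le|\ell(x)-\ell(y)|+2r$. The kernel $e^{-|a-a'|/w}$ is positive definite on $\mathbb R$. The measure $\frac12(\delta_0+\delta_L+w^{-1}1_{[0,L]}da)$ has potential $1$ on $[0,L]$ and mass $1+L/(2w)$. By Cauchy–Schwarz, every probability measure on $[0,L]$ thus has energy at least $2w/(L+2w)$. Apply this to the image of $\mu$ under $\ell$. The last claim holds since $\int_0^\infty e^{-a/w}w^{-2}dw=1/a$. ∎

**Proposition 2.3.** *For some $\beta>0$, one can couple $S$ and $B$ so that almost surely $R_n=\alpha Z_n(1+O(n^{-\beta}))$.*

*Proof.* Let $K=B[0,n]/\sqrt3$ and $\rho=n^{0.3}$. By the multidimensional strong approximation theorem [9], there is a coupling with $\sup_{t\le n}|S_{\lfloor t\rfloor}-B_t/\sqrt3|=o(\rho)$ a.s. Recall that $1/\mathrm{Cap}(A)$ is the minimal $G$-energy of a probability measure on $A$. Recall also from [14, Thm. 4.3.1] that
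$$G(x,y)=\frac3{2\pi|x-y|}+O(|x-y|^{-2}),\qquad G(x,y)\asymp(1+|x-y|)^{-1}.\tag{2.5}$$

We first show that a.s., for large $n$, passing to the $4\rho$-neighbourhood of $\mathcal R_n$ in $\mathbb Z^3$, or of $K$ in $\mathbb R^3$, changes the capacity by a factor $1+O(n^{-\beta})$. The two proofs are the same, so consider the walk.

Fix $i\le n$. By time reversal we may assume $i\le n/2$. Let $r_j=a^j\rho$ for $1\le j\le J:=\lfloor\log n/(10\log a)\rfloor$, where $a$ is a large absolute constant. Let $P_j$ be the piece of the walk which starts at the first exit from $\mathbb B(S_i,r_j)$ after time $i$, and ends when it has moved distance $r_j$. These pieces are independent up to translation, and $P_j\subset\mathbb B(S_i,3r_j)$. All of them are completed by time $n$, except with probability $O(n^{-3})$.

For each $\eta>0$ there is $\epsilon>0$ with $P(\mathrm{Cap}(P_j)<\epsilon r_j)\le\eta$. Indeed, the first $\epsilon'r_j^2$ steps are likely to belong to $P_j$ when $\epsilon'$ is small, and their empirical measure has mean energy at most $C/(\sqrt{\epsilon'}r_j)$. Choose $\eta$ with $2^J\eta^{J/2}\le n^{-3}$. By Borel–Cantelli, a.s. for large $n$ and every $i\le n$, at least $J/2$ of the pieces have $\mathrm{Cap}(P_j)\ge\epsilon r_j$.

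By (2.5), an independent walk started in $\mathbb B(S_i,r_j+1)$ hits such a piece before leaving $\mathbb B(S_i,r_{j+1})$ with probability at least $c\epsilon$. From within distance $5\rho$ of $S_i$, it therefore avoids $\mathcal R_n$ with probability at most $(1-c\epsilon)^{J/2}\le n^{-\beta}$. The claim now follows from (2.1) and its lattice analogue.

Next, for a probability measure $\mu$, let $\tilde\mu$ be its convolution with the uniform law on $\mathbb B(0,\rho)$. Smoothing both variables in this way turns $|x-y|^{-1}$ into at most $\min\{|x-y|^{-1},C/\rho\}$, by superharmonicity. It turns $|x-y|^{-2}$ into at most $C/(\rho|x-y|)$. Hence (2.5) gives two bounds:

- If $\mu$ lives on $\mathcal R_n$, then $\frac3{2\pi}I(\tilde\mu)$ is at most $1+C/\rho$ times the $G$-energy of $\mu$.
- If $\mu$ lives on $K$, then rounding $\tilde\mu$ to the nearest lattice point gives a measure of $G$-energy at most $(1+C/\rho)\frac3{2\pi}I(\mu)$.

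In each case the new measure lives in the $4\rho$-neighbourhood of the other set. Thus $R_n=\frac{2\pi}3\mathrm{cap}(K)(1+O(n^{-\beta}))$, after decreasing $\beta$ if necessary. ∎

## 3. Tails of the Brownian capacity: Proof of Theorem 1.4

### 3.1. The upper tail

It suffices to show that
$$H\Big(\frac v{4\log v+C}\Big)\ge e^{-v^2/2-2v^{3/2}},\qquad H\Big(\frac v{4\log v-C}\Big)\le C(\log v)\,e^{-v^2/2}.\tag{3.1}$$
Indeed, replacing $v$ by $v(1\mp1/\log v)$ absorbs the error factors and changes only the constant $C$.

For the first bound, let $Q$ be the law under which $B$ has drift $(v,0,0)$, and let $\mu$ be the occupation measure on $[0,1]$. By superharmonicity,
$$E_QI(\mu)\le2\int_0^1\min\{(vs)^{-1},s^{-1/2}\}\,ds=\frac{4\log v+4}v.$$
By Markov's inequality, $I(\mu)\le(1+1/\log v)E_QI(\mu)$ with $Q$-probability at least $1/(1+\log v)$. Outside an event of $Q$-probability $e^{-v/2}$ we have $B_1^1\le v+\sqrt v$, and then $dP/dQ\ge e^{-v^2/2-v^{3/2}}$. This proves the first bound.

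For the second, let $r=y/v$, with $y\ge y_0$ so large that $y/\sinh y\le e^{-y+\sqrt y/2}$. Since $P(N_r\ge n)\le e^{v^2/2}(y/\sinh y)^n$, we get
$$P\big(rN_r\ge v(1+y^{-1/2})\big)\le e^{-v^2/2}.$$
So, outside an event of probability $C(\log v)e^{-v^2/2}$, we have $rN_r<v(1+y^{-1/2})$ for all $y=2^i\in[y_0,v]$. For $w\in[4y_0^2/v,v]$, apply Lemma 2.2 with the $y=2^i$ that satisfies $y^2\le vw<4y^2$. For every probability measure $\mu$ on $B[0,1]$ this gives
$$I_w(\mu)\ge\frac{2w}v\Big(1-C(vw)^{-1/4}-\frac{2w}v\Big).$$
Integrating against $w^{-2}dw$ yields $1/Z\ge(4\log v-C)/v$, which completes the proof of (3.1).

### 3.2. The lower bound in the lower tail

In the rest of this section $\delta:=t^{-1/3}$, so that $t\delta=\delta^{-2}=t^{2/3}$. Let $\varphi\ge0$ be the $L^2$-normalized Dirichlet ground state of $-\frac12\Delta$ in the open unit ball $D$. Its eigenvalue is $\pi^2/2$. With $K=B[0,t]$, define a probability law on paths by
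$$Q(\cdot):=e^{\pi^2t/2}\int_D\varphi(x)\,E^x[\varphi(B_t);\ \cdot\ ,\ K\subset D]\,dx.$$

Fix $z\in\partial D$. Take $\zeta$ with values in $[0,1]$ and $|\nabla\zeta|\le1/\delta$, equal to $0$ on $\mathbb B(z,2\delta)$ and to $1$ off $\mathbb B(z,3\delta)$. Then $f=\varphi\zeta$ satisfies $\|f\|_2^2\ge1/2$ and
$$\int|\nabla f|^2-\pi^2\int f^2=\int\varphi^2|\nabla\zeta|^2\le C\delta^3.$$
Let $P'_t$ be the semigroup killed outside $D\setminus\mathbb B(z,\delta)$. Since $0\le f\le\varphi$, Jensen's inequality for the spectral measure of $f$ gives
$$Q(K\cap\mathbb B(z,\delta)=\emptyset)\ge e^{\pi^2t/2}\langle f,P'_tf\rangle\ge\tfrac12e^{-Ct\delta^3}\ge c.$$
On this event, $u_K(z)$ is the mean of $u_K$ over $\partial\mathbb B(z,\delta)$. As $u_K(y)\ge(1-1/|y|)_+$, that mean is at least $c\delta$.

Integrating over $z$ gives $E_Q[1-\mathrm{cap}(K)]\ge c\delta$. Since $0\le1-\mathrm{cap}(K)\le1$, it follows that $Q(\mathrm{cap}(K)\le1-c\delta)\ge c\delta$, with a smaller $c$. Capacity is translation invariant and $\varphi$ is bounded, so
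$$F\big(t(1-c\delta)^{-2}\big)=P(Z_t\le1-c\delta)\ge c'\delta\,e^{-\pi^2t/2}.$$
As $t(1-c\delta)^{-2}\ge t+2ct^{2/3}$, the lower bound in (1.4) follows.

### 3.3. The upper bound in the lower tail

We rely on three lemmas. Call an $r$-leg *thin* if its capacity is less than $c_0\sqrt{\delta r}$.

**Lemma 3.1.** *One can choose $c_0>0$, not depending on $\delta$, so that for every $r\ge\delta$ an $r$-leg is thin with probability at most $e^{-8r/\delta}$.*

A *container* consists of a bounded open set $\Omega$ with $|\Omega|\le|\mathbb B(0,1+C_0\delta)|$, together with a Borel function $r:\Omega^c\to[\delta,\sqrt\delta]$. It *captures* a compact set $K$ if
$$\mathrm{cap}\big(K\cap\mathbb B(z,r(z))\big)<c_0\sqrt{\delta\,r(z)}\qquad\text{for all } z\in K\setminus\Omega.$$

**Lemma 3.2.** *For a suitable $C_0$ and all large $t$, there is a family of at most $\exp(Ct^{2/3})$ containers such that every compact $K\subset\mathbb B(0,10t)$ with $\mathrm{cap}(K)\le1$ is captured by one of them.*

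**Lemma 3.3.** *Each container captures $B[0,t]$ with probability at most $\exp(-\pi^2t/2+Ct^{2/3})$.*

Since $P(B[0,t]\not\subset\mathbb B(0,10t))\le Ce^{-10t}$, the upper bound in (1.4) follows from Lemmas 3.2 and 3.3 by a union bound.

*Proof of Lemma 3.1.* By scaling, take $\delta=1$. For $1\le i\le n:=\lfloor r\rfloor$, consider the $\frac14$-leg that starts when the path first reaches distance $i-\frac12$ from its starting point. These legs lie within the given $r$-leg, and their capacities are i.i.d. and positive. The $i$-th and $j$-th of them are at least $|i-j|/2$ apart.

For small $\epsilon>0$, with probability at least $1-e^{-16n}$, some $m\ge n/2$ of them have capacity at least $\epsilon$. The sum of their normalized equilibrium measures has mass $m$ and energy at most $m(\epsilon^{-1}+4+4\log n)$. The $r$-leg then has capacity at least $m/(\epsilon^{-1}+4+4\log n)\ge c_0\sqrt r$. ∎

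*Proof of Lemma 3.2.* Start from the closed cube centred at $0$ whose side is of the form $2^k\delta$ and lies in $[40t,80t)$. For a cube $Q$ of side $\ell$, put $r_Q=\min\{\ell,\sqrt\delta\}$ and let $3Q$ be the concentric cube of side $3\ell$. Label $Q$ as

- *outer*, if $\mathrm{cap}(K\cap3Q)<c_0\sqrt{\delta r_Q}$;
- *inner*, if it is not outer and $u_K\le\delta$ on $Q$;
- *active*, otherwise.

Split each active cube of side larger than $\delta$ into eight, and continue. This produces a finite labelled tree.

An active cube of side $\ell$ contains a point $z$ with $u_K(z)>\delta$, and $3Q\subset\mathbb B(z,4\ell)$. By (2.4),
$$e_K(\mathbb B(z,8\ell))\ge c\,\delta\sqrt{\delta r_Q}.$$
For fixed $\ell$ these balls have bounded overlap, and $e_K$ has mass at most $1$. Summing over $\ell=2^i\delta$, the total number of active cubes is at most
$$C\delta^{-2}\sum_{i\ge0}2^{-i/2}+C\delta^{-7/4}\log(1/\delta)\le C\delta^{-2}.$$
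The tree thus has at most $C\delta^{-2}$ vertices. It is determined by its labels in breadth-first order, so at most $\exp(C\delta^{-2})$ trees can occur.

Let $\Omega$ be the interior of the union of the leaves that are not outer. By (2.1), the union of the inner leaves has capacity at most $(1-\delta)^{-1}$, hence volume at most $\frac{4\pi}3(1-\delta)^{-3}$. The active leaves have side $\delta$, so their total volume is at most $C\delta$. This gives the required bound on $|\Omega|$.

Every $z\in\mathbb B(0,10t)\setminus\Omega$ lies in an outer leaf. Let $Q$ be the first such leaf and set $r(z)=r_Q$, so that $\mathbb B(z,r(z))\subset3Q$. Put $r(z)=\delta$ elsewhere. This container depends only on the labelled tree, and it captures $K$. ∎

*Proof of Lemma 3.3.* Let $V=\delta^{-2}1_{\Omega^c}$, $R=1+C_0\delta$ and $k=\pi/(R+\delta)$. We claim that the spectrum of $-\frac12\Delta+V$ is bounded below by $k^2/2$. By symmetric decreasing rearrangement, it suffices to treat $\Omega=\mathbb B(0,R)$. Set
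$$g(s)=\sin(ks)\quad(s\le R),\qquad g(s)=\sin(kR)\,e^{-(s-R)/\delta}\quad(s\ge R).$$
Since $k\cot(kR)=-k\cot(k\delta)\ge-1/\delta$, the function $g(|x|)/|x|$ is a positive weak supersolution for $-\frac12\Delta+V-k^2/2$. This proves the claim.

Put $\lambda=k^2/2-\delta=\pi^2/2-O(\delta)$ and
$$\psi(x):=\int_0^\infty e^{\lambda s}E^x\Big[e^{-\int_0^sV(B_a)da}\Big]ds.$$
For $s\ge1$, split the expectation according to whether $|B_s-x|\le10s$, and apply the spectral bound after time $1$. This bounds it by $Cs^{3/2}e^{-k^2s/2}$. Hence $\delta^2\le\psi\le C\delta^{-5/2}$. By the strong Markov property, for every finite stopping time $T$,
$$E^x\Big[e^{\lambda T-\int_0^TV(B_a)da}\,\psi(B_T)\Big]\le\psi(x).\tag{3.2}$$

Consider an $r$-leg from $z$, with $r\in[\delta,\sqrt\delta]$ and duration $T$, and let $\bar\psi$ be the mean of $\psi$ over $\partial\mathbb B(z,r)$. For large $t$ we have $Ee^{2\lambda T}\le2$. Also $Ee^{-T/\delta^2}\ge e^{-2r/\delta}$, so (3.2) gives $\bar\psi\le e^{2r/\delta}\psi(z)$. The endpoint of the leg is independent of its duration and capacity. By Cauchy–Schwarz and Lemma 3.1,
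$$E^z[e^{\lambda T}\psi(B_T);\text{ thin}]=E[e^{\lambda T};\text{ thin}]\,\bar\psi\le\sqrt2\,e^{-2r/\delta}\psi(z)\le\tfrac12\psi(z).\tag{3.3}$$

Now run $B$ until it is at a point $z\notin\Omega$, then run an $r(z)$-leg, and repeat. Let $[s_j,s_j']$ be the time interval of the $j$-th such leg, and let $\Theta_j$ be the event that the first $j$ legs are thin. Since $V=0$ in $\Omega$, alternating (3.2) and (3.3) gives
$$E[e^{\lambda s_{j+1}}\psi(B_{s_{j+1}});\Theta_j]\le2^{-j}\psi(0).$$
If $B[0,t]$ is captured, every leg completed by time $t$ is thin. The probability of capture is therefore at most
$$\sum_{j\ge0}P(\Theta_j,\ s'_{j+1}>t)\le2e^{-\lambda t}\sum_{j\ge0}E[e^{\lambda s_{j+1}};\Theta_j]\le C\delta^{-9/2}e^{-\lambda t}.\qquad∎$$

## 4. Regularity of the tails: Proof of Proposition 1.5

Fix $r$ and $i$. Let $B^{(i)}$ be the path obtained from $B$ by replacing its $i$-th leg with a conditionally independent copy given $\xi_i$. Denote the trace and duration of the new leg by $\gamma_i'$ and $\tau_i'$. The pair $(B,B^{(i)})$ is exchangeable. Rotation-invariant functionals of the new leg are independent of $B$, and those of the old leg are independent of $B^{(i)}$.

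When $T_i\le t$, put $K=B[0,t]$ and $K_i=B[0,T_{i-1}]\cup B[T_i,t]$. Then
$$B^{(i)}[0,t-\tau_i+\tau_i']=K_i\cup\gamma_i'.$$
The sets $K\setminus K_i$ are disjoint, so the masses $m_i:=e_K(K\setminus K_i)$ sum to at most $Z_t$. By (2.1),
$$\mathrm{cap}(K_i\cup\gamma_i')\ge Z_t-m_i\sup\{u_{\gamma_i'}(z):z\in\mathbb B(B_{T_{i-1}},r)\}.\tag{4.1}$$
In Sections 4.1 and 4.2 we take $t=1$ and $v=4x\log x$. By (1.3), $\log H(x)\sim-v^2/2$.

### 4.1. Slowing down a leg: Proof of (1.6)

Let $r=y/v$ for a large constant $y$, and let $n=\lceil v/(2r)\rceil$. For large $x$, the event $\{Z>x\}$ forces $rN_r>v/2$, and hence $T_n\le1$. Otherwise, Lemma 2.2 integrated over $w\in[r\log v,v/\log v]$ would give $1/Z\ge(8-o(1))v^{-1}\log v$, whereas $1/x\sim4v^{-1}\log v$.

On $\{Z>x\}$, at least $n/2$ indices $i\le n$ therefore satisfy both $\tau_i\le4/n$ and $m_i\le4Z/n$. So for some non-random $i$, the event
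$$\mathcal G=\{Z>x,\ \tau_i\le4/n,\ m_i\le4Z/n\}$$
has probability at least $H(x)/2$. The event $\{\tau_i'\le r^2\}$ is independent of $\mathcal G$ and has probability at least $2/3$. When both occur, (4.1) shows that $B^{(i)}[0,1+r^2]$ has capacity above $x(1-4/n)$, while $\tau_i\le4/n\le8r^2/y$. Since $\tau_i$ is independent of $B^{(i)}$,
$$\tfrac13H(x)\le P(\tau\le8/y)\,H\Big(\frac{x(1-4/n)}{\sqrt{1+r^2}}\Big).$$
Choose $y$ with $P(\tau\le8/y)\le1/6$. Then $H(x)\le\frac12H(x-Cx/v(x)^2)$ for all large $x$. As $x/v(x)^2$ is decreasing, iterating this inequality gives (1.6).

### 4.2. Speeding up a leg: Proof of (1.7)

Here we need a fast leg which screens everything the old leg could have visited.

**Lemma 4.1.** *For each $\epsilon>0$, with positive probability a $1$-leg $\gamma$ from $0$ has duration at most $\epsilon$ and satisfies $u_\gamma\le\epsilon$ on $\mathbb B(0,1)$.*

Let $r=y/v$, now for a small constant $y$, and let $n=\lfloor r^{-2}\rfloor$. Choose $c_1>0$ with $P(\tau\ge c_1)\ge7/8$. By Cramér's bound, except with probability $2e^{-cn}$, we have $T_n\le1$ and $\tau_i\ge c_1r^2$ for at least $3n/4$ indices $i\le n$. Fix $y$ so small that $2e^{-cn}\le H(x)/2$ for large $x$. As before, for some non-random $i\le n$,
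$$P(Z>x,\ T_n\le1,\ \tau_i\ge c_1r^2,\ m_i\le4Z/n)\ge H(x)/4.$$
Independently, and with probability bounded below, the new leg satisfies the rescaled event of Lemma 4.1 with $\epsilon=c_1/20$. By (4.1), $B^{(i)}$ then has capacity above $x(1-4\epsilon/n)$ by time $1-(c_1-\epsilon)r^2$. Scaling gives $H(x(1+c_1r^2/4))\ge cH(x)$, which proves (1.7).

*Proof of Lemma 4.1.* For $\eta\in(0,1)$, the Poisson kernel bound and (2.1) give $u_\gamma\le C\eta^{-2}(1-\mathrm{cap}(\gamma))$ on $\mathbb B(0,1-\eta)$. From any point of $\mathbb B(0,1)$, Brownian motion reaches that smaller ball with probability at least $1-\eta$. Thus $u_\gamma\le\eta+C\eta^{-2}(1-\mathrm{cap}(\gamma))$ on $\mathbb B(0,1)$. It therefore suffices to show that $P(\tau\le\epsilon,\ \mathrm{cap}(\gamma)\ge1-\epsilon)>0$ for all small $\epsilon$.

Take $N$ independent Brownian pieces of duration $\theta=\epsilon/(3N)$, started from independent uniform points of the shell $\{1-\epsilon/4\le|z|\le1-\epsilon/8\}$. By superharmonicity, their normalized joint occupation measure $\mu$ satisfies
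$$EI(\mu)\le(1-\epsilon/4)^{-1}+C(\epsilon N)^{-1/2}.$$
As $N\to\infty$, all pieces stay in the open unit ball with probability tending to one. So for large $N$, with positive probability, they stay in the ball and $I(\mu)\le(1-\epsilon)^{-1}$.

The joint law of these pieces is absolutely continuous with respect to that of the pieces of $B$ on $[(2j-1)\theta,2j\theta]$, $j\le N$. Given the latter, with positive probability the connecting bridges stay in the ball and $B$ then exits by time $\epsilon$. ∎

### 4.3. The lower tail: Proof of (1.8)

Let $r$ be a small constant, and put $n=\lfloor t/r^2\rfloor$, $\eta=r^2/(8t)$ and $q=P(\tau\ge2)$. Let $\mathcal H_i$ be generated by $\xi_i$ and the path up to time $T_{i-1}$. Define
$$D_i=\{Z_{T_i}-Z_{T_{i-1}}>\eta\},\qquad W_i=\{P(D_i\mid\mathcal H_i)>q/2\}.$$
All counts below are over $n<i\le2n$. We discard three events.

1. By Cramér's bound, except with probability $Ce^{-cn}$, we have $T_n\ge t/4$, $T_{2n}\le t$, and $\tau_i\le r^2$ for at least $n/2$ indices. Here $c$ does not depend on $r$.
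2. Successive conditioning gives $E\exp\sum_i(\frac q41_{W_i}-1_{D_i})\le1$. So the event that at least $n/4$ of the $W_i$ occur, but at most $qn/32$ of the $D_i$ do, has probability at most $e^{-qn/32}$.
3. With $\epsilon=q/300$, independence of increments and (1.4) give
$$P(Z_{t/4}<1-\epsilon,\ Z_t\le1)\le F\Big(\frac t{4(1-\epsilon)^2}\Big)F\Big(\frac{3t}4\Big)=o(F(t)).$$

Fix $r$ so small that the first two probabilities are $o(F(t))$ as well. On what remains of $\{Z_t\le1\}$, at most $\epsilon/\eta\le qn/32$ of the $D_i$ occur. Hence fewer than $n/4$ of the $W_i$ occur. It follows that for some non-random $i$,
$$P(Z_t\le1,\ T_i\le t,\ \tau_i\le r^2,\ W_i^c)\ge F(t)/8.$$

Given $B$ in this event, with probability at least $q-q/2$ the new leg has $\tau_i'\ge2r^2$ and adds at most $\eta$ to the capacity of $B[0,T_{i-1}]$. By strong subadditivity, it then adds at most $\eta$ to the capacity of $B[0,t]$. Thus
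$$P(Z_{t+r^2}\le1+\eta)\ge qF(t)/16.$$
Since $(t+r^2)(1+\eta)^{-2}\ge t+r^2/2$, we obtain (1.8).

## 5. Integral tests: Proof of Theorems 1.1 and 1.2

We treat the two cases of Theorem 1.1 together.

- In case (a), let $A_t(x)=\{Z_t>x\sqrt t\}$ and $\Lambda(x)=8(x\log x)^2$, and call large values of $x$ *extreme*.
- In case (b), let $A_t(x)=\{Z_t\le x\sqrt t\}$ and $\Lambda(x)=\pi^2/(2x^2)$, and call small values of $x$ *extreme*.

Put $p(x)=P(A_1(x))$. By Theorem 1.4, $\log(1/p(x))\sim\Lambda(x)$ as $x$ becomes extreme. By (1.7) and (1.8), for each fixed $M$ and all sufficiently extreme $x$,
$$p(x')\asymp p(x)\qquad\text{whenever}\qquad|x'/x-1|\le M/\Lambda(x).\tag{5.1}$$
The key correlation estimate is the next lemma, proved in Section 5.4.

**Lemma 5.1.** *Let $x$ be sufficiently extreme, and let $x'$ be at least as extreme as $x$. For $s\in(0,1]$ and $t\ge16$,*
$$P(A_1(x)\cap A_{1+s}(x))\le Cp(x)\exp\big(-c(s\Lambda(x))^{1/10}\big),\tag{5.2}$$
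$$P(A_1(x)\cap A_t(x'))\le Cp(x)\big[p(x')+p(x')^{1/5}1_{\{t\le\Lambda(x')^4\}}\big].\tag{5.3}$$

Let $n_j=64^j$ and $f(p)=p\log(e/p)$. By monotonicity, (1.2) converges if and only if $\sum_jf(p(\phi(n_j)))$ does. We use the coupling of Proposition 2.3. Below, upper signs refer to case (a) and lower signs to case (b).

### 5.1. The convergent case

Let $x_j$ be the less extreme of $\phi(n_j)$ and the solution of $\Lambda(x)=2\log j$. Then $x_j$ becomes extreme, $\Lambda_j:=\Lambda(x_j)\le2\log j$, and $\sum_j\Lambda_jp(x_j)<\infty$.

Split $[n_j,n_{j+1}]$ into $\lceil\Lambda_j\rceil$ equal intervals. Suppose that $j$ is large and $\mathcal E_n$ occurs for some $n$ in one of them. The process $Z_t$ is non-decreasing, and $n^{-\beta}=o(1/\Lambda_j)$. Hence $A_t(x_j(1\mp C/\Lambda_j))$ occurs at one of the two endpoints $t$ of that interval. By (5.1), the union of these events over all endpoints has probability at most $C\Lambda_jp(x_j)$. The Borel–Cantelli lemma gives $P(\mathcal E_n\text{ i.o.})=0$.

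### 5.2. The divergent case

Let $x_j$ be the more extreme of $\phi(n_{j+1})$ and the solution of $\Lambda(x)=\frac12\log j$, and put $\Lambda_j=\Lambda(x_j)$. The series $\sum_j\Lambda_jp(x_j)$ still diverges. This is clear if the second option is taken finitely often. Otherwise, the non-increasing sequence $p(x_j)$ exceeds $1/j$ infinitely often, which forces divergence.

The indices with $\Lambda_j>2\log j$ contribute a finite sum, so we discard them, together with finitely many small $j$. For the remaining $j$,
$$\tfrac12\log j\le\Lambda_j\le2\log j,\qquad p(x_j)\le j^{-1/3}.$$
Let $x_j'=x_j(1\pm1/\Lambda_j)$, which is again a monotone sequence, and define
$$\mathcal T_j=\{n_j+k\lfloor n_j/\Lambda_j\rfloor:0\le k<\Lambda_j\}\subset[n_j,2n_j],\qquad A_n^*=A_n(x_j')\quad(n\in\mathcal T_j).$$
By (5.1), $\sum_nP(A_n^*)=\infty$.

Fix $m\in\mathcal T_j$. By scaling and (5.2), the sum of $P(A_m^*\cap A_n^*)$ over $n\in\mathcal T_j$ with $n>m$ is at most $CP(A_m^*)$. If $n\in\mathcal T_{j'}$ with $j'>j$, then $n/m\ge32^{j'-j}$, so (5.3) applies. Its indicator vanishes unless $j'-j\le C\log\log j$. The terms with the indicator therefore sum to at most $C(\log j)^2j^{-1/15}P(A_m^*)$. Altogether,
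$$\sum_{m<n\le N}P(A_m^*\cap A_n^*)\le C\Big(\sum_{n\le N}P(A_n^*)\Big)^2+C\sum_{n\le N}P(A_n^*).$$
The Kochen–Stone lemma [12] yields $P(A_n^*\text{ i.o.})>0$.

By Proposition 2.3, for large $n\in\mathcal T_j$ the event $A_n^*$ implies
$$\pm\big(R_n-\alpha\sqrt n\,\phi(n)\big)\ge\frac{\alpha\sqrt n\,x_j}{2\Lambda_j},$$
and the right side tends to infinity. So the event $\{\limsup_n\pm(R_n-\alpha\sqrt n\,\phi(n))=\infty\}$ has positive probability. Permuting the first $k$ increments of the walk changes $R_n$ by at most $k$. By the Hewitt–Savage law, this event has probability one. This proves Theorem 1.1.

The same arguments apply to $\alpha Z_t$ for real $t$. Since $0\le Z_t-\mathrm{cap}(B[s,t])\le Z_s$, the last step then follows from Kolmogorov's zero-one law. Together with the next subsection, this proves Corollary 1.3.

### 5.3. The second-order LIL

For $a\in\mathbb R$ and $v=\sqrt{2\log_2n}$, consider the eventually increasing function
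$$\phi_a(n)=\frac{h_3(n)}{\alpha\sqrt n}\Big(1+\frac a{\log_3n}\Big)=\frac v{4\log v-2\log2-2a+o(1)}.$$
If $a$ is sufficiently negative, (1.3) gives $p_n\ge1/\log n$, and (1.2) diverges. If $a$ is sufficiently large, (1.3) applied at $v(1+1/\log v)$ gives $p_n\le(\log n)^{-1-2/\log v}$, and (1.2) converges. By Theorem 1.1(a), the first claim of Theorem 1.2 holds, with $c_+$ the finite threshold between these two regimes.

Next, with $u=\log_2n$, consider the eventually decreasing function
$$\phi_a(n)=\frac{\hat h_3(n)}{\alpha\sqrt n}(1-au^{-1/3}),\qquad t(u):=\phi_a(n)^{-2}=\frac2{\pi^2}\big(u+2au^{2/3}+O(u^{1/3})\big).$$
The series (1.2) converges if and only if $\int^\infty ue^uF(t(u))\,du$ does. By the definition of $\kappa$ in (1.5),
$$\limsup_{u\to\infty}u^{-2/3}\log\big(e^uF(t(u))\big)=(2/\pi^2)^{2/3}\kappa-2a.$$
The integral converges when the right side is negative. As $F$ is monotone, it diverges when the right side is positive. Theorem 1.1(b) gives the second claim, with $c_-$ as in (1.5). Finally, $0<\kappa<\infty$ by (1.4).

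### 5.4. Proof of Lemma 5.1

*Case (b).* We use monotonicity of capacity and independence of increments. The left side of (5.2) is at most $p(x)F(s/(2x^2))\le Cp(x)e^{-s/x^2}$. The left side of (5.3) is at most $p(x)\,p(x'\sqrt{t/(t-1)})$. The last factor is at most $p(x')^{1/5}$ for all $t\ge16$. By (5.1), it is at most $Cp(x')$ when $t>\Lambda(x')^4$.

*Case (a), proof of (5.3).* We have $Z_t\le Z_1+\mathrm{cap}(B[1,t])$. Splitting according to whether $Z_1>x't^{1/4}$, the left side of (5.3) is at most
$$p(2x')+p(x)\,p\big(x'(1-t^{-1/4})\big).$$
By (1.3), $p(2x')\le p(x')^2\le p(x)p(x')$ and $p(x'/2)\le p(x')^{1/5}$. For $t>\Lambda(x')^4$ we use (5.1) instead of the latter bound.

*Case (a), proof of (5.2).* Subadditivity is too crude here, because the earlier path screens the new piece. Let $v=4x\log x$ and $k=sv^2$. We may assume $k\ge1$. Put
$$K=B[0,1],\qquad\rho=k^{11/20}/v,\qquad m=\sup_{\mathbb B(B_1,2\rho)}u_K.$$
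Since $\sqrt{1+s}\ge1+s/4$, (2.2) shows that on $A_1(x)\cap A_{1+s}(x)$ one of the following occurs:
$$\{Z>x(1+s/8)\},\qquad\{Z>x,\ B[1,1+s]\not\subset\mathbb B(B_1,\rho)\},\qquad\mathcal G:=\{Z>x,\ 2\rho m^2\ge xs/8\}.$$
By (1.6), the first event has probability at most $2e^{-ck}H(x)$. By independence and $\rho^2/s=k^{1/10}$, the second has probability at most $Ce^{-ck^{1/10}}H(x)$.

To bound $P(\mathcal G)$, we show that on $\mathcal G$ a much shorter continuation could raise the capacity by more than (1.6) permits. Let $\theta=\sqrt k/v^2\le1$ and $Y=v^2(Z_{1+2\theta}-Z)/x$. If $Z>x$ and $Y>\sqrt k+2y$ with $y\ge0$, then
$$Z_{1+2\theta}>x(1+\theta+2y/v^2)\ge x\sqrt{1+2\theta}\,(1+y/v^2).$$
By (1.6), this has probability at most $2e^{-cy}H(x)$. Hence, for some constant $a>0$,
$$E[e^{aY};Z>x]\le Ce^{a\sqrt k}H(x).\tag{5.4}$$

Now condition on $\mathcal F_1=\sigma(B_t,t\le1)$, and take $z\in\mathbb B(B_1,2\rho)$. Let $Q$ be the law obtained by adding the drift $(z-B_1)/\theta$ during $[1,1+\theta]$. Its relative entropy is at most $2\rho^2/\theta=2k^{3/5}$. Under $Q$, the point $B_{1+\theta}$ is Gaussian and centred at $z$. Applying (2.3) to the piece on $[1+\theta,1+2\theta]$, and then subharmonicity, we get
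$$E_Q[Z_{1+2\theta}-Z]\ge c\sqrt\theta\,E_Q[u_K(B_{1+\theta})^2]\ge c\sqrt\theta\,u_K(z)^2.$$
Apply the entropy inequality and take the supremum over $z$. On $\mathcal G$ we have $m^2\ge xs/(16\rho)$, so there
$$\log E[e^{aY}\mid\mathcal F_1]\ge c\,\frac{v^2\sqrt\theta\,m^2}x-2k^{3/5}\ge c'k^{7/10}-2k^{3/5}.$$
Comparing with (5.4),
$$P(\mathcal G)\le C\exp\big(a\sqrt k+2k^{3/5}-c'k^{7/10}\big)H(x)\le Ce^{-ck^{7/10}}H(x).$$
Since $k=2s\Lambda(x)$, this completes the proof of (5.2). ∎
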